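\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\Hm}{H_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Scal}{Scal}

\title{Conformal spheres in $\R^3$ with prescribed mean curvature:\\ A short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

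\begin{abstract}
We give a short proof of T.~Xu's existence theorem for the equation $D\psi=H|\psi|^2\psi$ on $S^2$, which yields conformal embeddings $S^2\to\R^3$ with mean curvature $H$. The proof is one min-max argument for a dual functional at the critical exponent, with a rotation of the sphere as an additional variable.
\end{abstract}

\section{Introduction}

A classical problem of surface theory is to construct a surface in $\R^3$ from part of its geometric data. When the data are the conformal class and the mean curvature, the problem for spheres reads as follows.

\begin{Ques}\label{Q}
{\it Which functions $H:S^2\to(0,\infty)$ are the mean curvature of a conformal embedding $S^2\to\R^3$?}
\end{Ques}

The spinorial Weierstra\ss\ representation \cite{Friedrich} links this question to the equation
\begin{equation}\label{Dirac}
D\psi=H|\psi|^2\psi ,
\end{equation}
where $D$ is the Dirac operator. A solution without zeros on the round sphere gives a conformal immersion with mean curvature $H$, and the immersion is an embedding if $\int H^2|\psi|^4d\vol<8\pi$. One therefore needs a count of zeros and an existence theorem with an energy bound. Both were obtained by Xu \cite[Theorems 1.1 and 1.3]{Xu}, and our purpose is to prove them more simply. The first is the following.

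\begin{Thm}\label{nodal thm}
Let $\psi\not\equiv0$ solve \eqref{Dirac} on a closed connected spin surface $\Sigma$ of genus $\gamma$, with $H\in C^2(\Sigma)$. Then
\[
\#\psi^{-1}(0)\le\gamma-1+\frac1{4\pi}\int_\Sigma H^2|\psi|^4d\vol .
\]
\end{Thm}

For $H\in C^2(S^2)$, write $\Hm$ and $H_{\min}$ for its extreme values, $\ch=\{H=\Hm\}$, and $\ch_\delta$ for the open $\delta$-neighborhood of $\ch$ in $S^2$. The set $\ch$ is \emph{contractible in} $Y\supset\ch$ if the inclusion $\ch\to Y$ is homotopic to a constant. Xu's hypothesis is:
\begin{itemize}
\item[$(H)$] {\it There are $\delta>0$ and $d$ with $\max\{\frac12\Hm,H_{\min}\}<d<\Hm$ such that
\begin{itemize}
\item[{\rm(a)}] $\ch$ is contractible in $\{H\ge d\}$ but not in $\ch_\delta$;
\item[{\rm(b)}] every value in $(d,\Hm)$ is a regular value of $H$;
\item[{\rm(c)}] every critical point of $H$ at level $d$ has positive definite Hessian.
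\end{itemize}}
\end{itemize}
The main result is the existence theorem.

\begin{Thm}\label{main thm}
Let $H\in C^2(S^2)$ be positive and satisfy $(H)$. Then \eqref{Dirac} has a solution $\psi$ on the round sphere with
\[
\frac{4\pi}{\Hm}<\int_{S^2}H|\psi|^4d\vol<\frac{4\pi}{d}<\frac{8\pi}{\Hm},
\]
and $\psi$ has no zeros.
\end{Thm}

\begin{Rem}
In \cite{Xu} the absence of zeros is asserted for smooth $H$. Here $C^2$ is enough. The assumption $d>H_{\min}$ will not be used.
\end{Rem}

As in \cite{Xu}, this gives a partial answer to Question \ref{Q}.

\begin{Cor}\label{main cor}
Every smooth positive $H$ that is constant or satisfies $(H)$ is the mean curvature of a conformal embedding $S^2\to\R^3$ with Willmore energy less than $8\pi$. These functions are $C^1$-dense among the smooth positive functions.
\end{Cor}

Some condition on $H$ is necessary, because solutions satisfy the Kazdan--Warner type identity
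\begin{equation}\label{KW}
\int_{S^2}Y(H)\,|\psi|^4d\vol=0
\end{equation}
for every conformal vector field $Y$ \cite{AHA}. Functions close to a constant were treated by Isobe \cite{Isobe13} and Isobe--Xu \cite{IX}. Anderson \cite{Anderson} realized any positive $H$, up to an affine function, by a branched immersion.

The only earlier proof of Theorem \ref{main thm} that we know is the original one, whose variational construction is used again in the recent extension to higher dimensions \cite{Xu26}. It replaces \eqref{Dirac} by subcritical equations and reduces their strongly indefinite functionals in two stages to Nehari--Pankov manifolds, using \cite{BX}. It then finds the blow-up profile of the subcritical solutions, following \cite{Isobe11}, and controls the position and scale of the bubble by two Pohozaev type identities. Finally it identifies the bubble through the Weierstra\ss\ representation, the Li--Yau inequality and Alexandrov's theorem.

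We keep the topological scheme of \cite{Xu}, in which bubbles are placed along a contraction of $\ch$ and detected by a barycenter. The analysis just described is replaced by three observations.
\begin{itemize}
\item In the variable $\phi=D\psi$ there is an explicit functional $\Phi$ on $L^{4/3}$ that is bounded above. Its value on a bubble is given exactly by a Poisson integral. No reduction and no constraint are needed.
\item If a rotation is included among the min-max variables, the resulting Palais--Smale sequence satisfies \eqref{KW} asymptotically for Killing fields. It can then concentrate only at a critical point of $H$. This removes the subcritical problems and both Pohozaev identities.
\item A M\"obius transformation moves the barycenter to the origin, and below twice the least energy the transformed sequence converges strongly. No bubble has to be cut off or subtracted.
\end{itemize}
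In addition, one local computation gives Theorem \ref{nodal thm}, the sharp Sobolev inequality and the energy of the bubble. No result of \cite{Xu,Xu26,BX,Isobe11} is assumed.

Each of these devices has a history. Dual formulations of \eqref{Dirac} appear in \cite{Ammann,Raulot,Isobe11}, and our unconstrained form is modeled on Auchmuty's principles for eigenvalues \cite{Auchmuty}. The additional group variable is Jeanjean's idea \cite{Jeanjean}, introduced for dilations of $\R^n$. In the Nirenberg problem, Chen and Ding \cite{CD} combined a center of mass with a flow driven by the gradient of the prescribed function. For sequences of exact solutions, \eqref{KW} is used to locate concentration in \cite{Xu26}. The centering is due to Hersch \cite{Hersch}, the treatment of the defect measure to Lions \cite{Lions}, and the holomorphic differential in Section \ref{nodal sec} to Hopf \cite{Hopf}. Our contribution is to combine them into a direct proof.

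Section \ref{prelim} sets up the functional and states a compactness alternative. Section \ref{nodal sec} treats the zeros, and Section \ref{existence} proves Theorem \ref{main thm} and Corollary \ref{main cor}. The alternative is proved in the Appendix.

\section{Notation and known results}\label{prelim}

\subsection{The Dirac operator and $L^{4/3}$-spinors}

We refer to \cite{Ginoux} for the basic facts on $D$, and write $(\cdot,\cdot)$ for the real part of the Hermitian product. If $g=f^2g_0$ on a surface, the two spinor bundles can be identified isometrically so that
\begin{equation}\label{conformal}
D_{g_0}(f^{1/2}\psi)=f^{3/2}D_g\psi .
\end{equation}

A solution of \eqref{Dirac} means a distributional solution in $L^4$. For $H\in C^2$ such a solution is $C^2$, by the following standard argument. The operator $R=(D+i)^{-1}$ maps $L^p$ boundedly to $W^{1,p}$ for $1<p<\infty$. Write $H|\psi|^2+i=U_1+U_2$, with $U_2$ bounded and $U_1$ so small in $L^2$ that $RU_1$ is a contraction on both $L^4$ and $L^8$. Then $\psi=(1-RU_1)^{-1}R(U_2\psi)\in L^8$. Hence $\psi\in W^{1,8/3}\subset C^{0,1/4}$, and Schauder theory applies. If $H$ is smooth, so is $\psi$.

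Now consider the unit sphere $S^2\subset\R^3$ with the probability measure $\sigma=\vol/4\pi$. Let $X$ be the real Banach space of spinors in $L^{4/3}(\sigma)$, with norm $\|\cdot\|$ and dual $L^4(\sigma)$. On $S^2$ the operator $D$ is invertible. Its inverse $G$ is symmetric and maps $X$ to $W^{1,4/3}$, so $G:X\to L^4$ is bounded and $G:X\to L^2$ is compact. Put
\[
Q(\phi)=\int_{S^2}(G\phi,\phi)\,d\sigma .
\]
We fix a Killing spinor $\kappa$ with $D\kappa=\kappa$ and $|\kappa|\equiv1$. It gives equality in the sharp Sobolev inequality
\begin{equation}\label{Sobolev}
Q(\phi)\le\|\phi\|^2\qquad(\phi\in X).
\end{equation}
This is a known form of B\"ar's eigenvalue estimate \cite{Bar,Ammann}. A proof is included at the end of Section \ref{nodal sec}.

Let $F$ be an orientation preserving M\"obius transformation of $S^2$, with conformal factor $|F'|$. A lift of $F$ to $SL(2,\C)$ defines a pull-back of spinors with $|F^*\phi|=|\phi|\circ F$. Set $T_F\phi=|F'|^{3/2}F^*\phi$. By \eqref{conformal} and a change of variables,
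\begin{equation}\label{invariance}
GT_F\phi=|F'|^{1/2}F^*G\phi,\qquad Q(T_F\phi)=Q(\phi),\qquad\|T_F\phi\|=\|\phi\| .
\end{equation}
The map $(F,\phi)\mapsto T_F\phi$ is continuous on $SL(2,\C)\times X$, since smooth spinors are dense. Families parametrized by an open ball or a vector space will be lifted continuously, starting from the identity.

For $b\in\R^3$ with $|b|<1$ we use the M\"obius transformations
\[
F_b(x)=b+\frac{1-|b|^2}{|x+b|^2}(x+b),\qquad F_b^{-1}=F_{-b},\qquad|F_b'(x)|=\frac{1-|b|^2}{|x+b|^2}.
\]
For $|b|=1$ let $F_b$ be the constant map $b$. Then, on the closed unit ball,
\begin{equation}\label{Fb}
b_n\to b\quad\Longrightarrow\quad F_{b_n}(x)\to F_b(x)\ \text{ for all }x\ne-b .
\end{equation}

\subsection{The variational setting}

Let $H\in C^2(S^2)$ be positive and put $K=H^{-1/3}$. Define
\[
A(\phi)=\int_{S^2}K|\phi|^{4/3}d\sigma,\qquad\Phi(\phi)=2Q(\phi)-A(\phi)^3 .
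\]
Then $\Phi\in C^1(X)$, with
\begin{equation}\label{derivative}
\Phi'(\phi)=4\big(G\phi-A(\phi)^2K|\phi|^{-2/3}\phi\big)\in L^4 .
\end{equation}
By \eqref{Sobolev} we have $Q\le\Hm^{1/2}A^{3/2}$, and so
\begin{equation}\label{upper}
\Phi\le\Hm-\big(A^{3/2}-\Hm^{1/2}\big)^2 .
\end{equation}
To $\phi\ne0$ we attach a probability measure and its barycenter,
\[
\mu_\phi=\frac{K|\phi|^{4/3}}{A(\phi)}\,\sigma,\qquad\beta(\phi)=\int_{S^2}x\,d\mu_\phi(x)\in\R^3 .
\]
By \eqref{upper}, $A$ lies between two positive constants on $\{\Phi\ge\frac12\Hm\}$. Hence this set is bounded in $X$, and $\beta$ is uniformly continuous on it.

We need two textbook facts, neither of which involves compactness. The first is Ekeland's principle. The second is the general min-max principle \cite[Theorem 2.8]{Willem}, applied to $-\Psi$.

\begin{Prop}\label{abstract}
Let $\Psi$ be a $C^1$ function on a Banach space $Y$.
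\begin{itemize}
\item[$(1)$] If $\Psi(x_n)\to\sup\Psi<\infty$, there are $y_n$ with $\Psi(y_n)\to\sup\Psi$, $\Psi'(y_n)\to0$ and $\|y_n-x_n\|\to0$.
\item[$(2)$] Let $\cc$ be a compact metric space, $\cc_0\subset\cc$ closed, and $\omega_0:\cc\to Y$ continuous. Let $\Gamma$ be the set of continuous maps $\cc\to Y$ equal to $\omega_0$ on $\cc_0$, and assume
\[
c:=\sup_{\omega\in\Gamma}\min_{\cc}\Psi\circ\omega<\min_{\cc_0}\Psi\circ\omega_0 .
\]
If $\omega_n\in\Gamma$ and $\min\Psi\circ\omega_n\to c$, there are $y_n$ with $\Psi(y_n)\to c$, $\Psi'(y_n)\to0$ and $\dist(y_n,\omega_n(\cc))\to0$.
\end{itemize}
\end{Prop}

\subsection{A compactness alternative}

All the information we need about loss of compactness is in the next statement. Its proof is in the Appendix.

\begin{Prop}\label{alternative}
Suppose that $\Phi(\phi_n)\to c>\frac12\Hm$ and $\Phi'(\phi_n)\to0$. Then at least one of the following holds:
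\begin{itemize}
\item[{\rm(i)}] \eqref{Dirac} has a solution with $\int_{S^2}H|\psi|^4d\vol=4\pi/c$;
\item[{\rm(ii)}] a subsequence of $\mu_{\phi_n}$ converges weakly to the unit mass at a point $a\in S^2$ with $H(a)=c$.
\end{itemize}
\end{Prop}

\section{The nodal set}\label{nodal sec}

Theorem \ref{nodal thm} is the case $U=H|\psi|^2$ of part $(1)$ below.

\begin{Prop}\label{nodal prop}
Let $(\Sigma,g)$ be a closed connected spin surface of genus $\gamma$, let $U\in C^1(\Sigma)$ be real, and let $\psi\not\equiv0$ be a $C^2$ solution of $D\psi=U\psi$. Put $W=\int_\Sigma U^2d\vol$.
\begin{itemize}
\item[$(1)$] We have $\#\psi^{-1}(0)\le\gamma-1+W/4\pi$. In particular, $W\ge4\pi$ if $\gamma=0$.
\item[$(2)$] If $\Sigma$ is the round sphere, $U$ is a constant multiple of $|\psi|^2$, and $W<8\pi$, then $W=4\pi$.
\end{itemize}
\end{Prop}

\begin{proof}
Work in a conformal coordinate disc, where $g=f^2|dz|^2$. The flat Dirac operator is $(u,v)\mapsto2(v_z,-u_{\bar z})$. Write $f^{1/2}\psi=(u,\bar w)$ and $V=fU$. By \eqref{conformal} the equation becomes
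\[
u_{\bar z}=-\tfrac12V\bar w,\qquad w_{\bar z}=\tfrac12V\bar u .
\]
Differentiating gives $u_{z\bar z}=-\frac12V_z\bar w-\frac14V^2u$ and $w_{z\bar z}=\frac12V_z\bar u-\frac14V^2w$. Set
\[
\rho=|u|^2+|w|^2=f|\psi|^2,\qquad E=|u_z|^2+|w_z|^2,\qquad q=uw_z-wu_z .
\]
Substituting the four equations, we find
\begin{equation}\label{GC}
\rho_z=u_z\bar u+w_z\bar w,\qquad\rho_{z\bar z}=E-\tfrac14V^2\rho,\qquad q_{\bar z}=\tfrac12(V_z\rho-V\rho_z).
\end{equation}
Lagrange's identity reads $|\rho_z|^2+|q|^2=\rho E$. So, with $\Delta=4\partial_z\partial_{\bar z}$ and $\eps>0$,
\begin{equation}\label{log}
\Delta\log(\rho+\eps)=4\,\frac{|q|^2+\eps E}{(\rho+\eps)^2}-\frac{\rho}{\rho+\eps}V^2\ge-V^2 .
\end{equation}

$(1)$ Choose $P\in C^2$ on the disc with $\Delta P=V^2$. By \eqref{log}, $s=\log\rho+P$ is a decreasing limit of subharmonic functions. Thus either $s\equiv-\infty$, or $s$ is subharmonic and locally integrable. The first case would spread to all overlapping discs and force $\psi\equiv0$, so the second holds. Since $\Delta\log f=-\frac12f^2\Scal_g$, the distribution
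\[
\lambda=\big(\Delta_g\log|\psi|^2-\tfrac12\Scal_g+U^2\big)\,d\vol
\]
equals $\Delta s$ in each disc. It is therefore a nonnegative measure on $\Sigma$. By Gauss--Bonnet its mass is $W-4\pi(1-\gamma)$.

If $\psi(z_0)=0$, then $\rho\le C|z-z_0|^2$ near $z_0$. The function $s-2\log|z-z_0|$ is subharmonic and bounded above in a punctured neighborhood of $z_0$, so it extends subharmonically across $z_0$. Hence $\lambda(\{z_0\})\ge4\pi$, which proves $(1)$.

$(2)$ By $(1)$, $\psi$ has no zeros. Use the stereographic coordinate $z\in\C$, for which $f=2/(1+|z|^2)$. Formula \eqref{log} now holds with $\eps=0$ and shows that $\lambda$ has density $4|q|^2/\rho^2$. As $\lambda$ is finite and $\rho$ is bounded, $q\in L^2(\C)$. But $V$ is a constant multiple of $\rho$, so $q$ is entire by \eqref{GC}. Thus $q=0$. Since $\lambda$ has a continuous density on $S^2$, we get $\lambda=0$ and $W=4\pi$.
\end{proof}

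\begin{Cor}\label{no zeros}
Let $H\in C^2(S^2)$ be positive and nonconstant. If $\psi\not\equiv0$ solves \eqref{Dirac} and $\int H|\psi|^4d\vol<8\pi/\Hm$, then $\psi$ has no zeros and $\int H|\psi|^4d\vol>4\pi/\Hm$.
\end{Cor}

\begin{proof}
Here $W=\int H^2|\psi|^4d\vol<8\pi$, so there are no zeros. Since $H$ is nonconstant, it follows that $4\pi\le W<\Hm\int H|\psi|^4d\vol$.
\end{proof}

\begin{proof}[Proof of \eqref{Sobolev}]
By density we may take $\phi$ smooth. Let $p=(|\phi|^2+\eps)^{1/6}$ and consider the compact symmetric operator $pGp$ on $L^2$. If $p\psi$ is an eigenvector with eigenvalue $t\ne0$, then $D\psi=t^{-1}p^2\psi$ and $\psi$ is smooth. Proposition \ref{nodal prop}$(1)$ gives $t^2\le\int p^4d\sigma$. Therefore
\[
Q(\phi)\le\Big(\int p^4d\sigma\Big)^{1/2}\int\frac{|\phi|^2}{p^2}\,d\sigma\le\Big(\int p^4d\sigma\Big)^{3/2},
\]
and the right side tends to $\|\phi\|^2$ as $\eps\to0$.
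\end{proof}

\section{Proof of Theorem \ref{main thm} and Corollary \ref{main cor}}\label{existence}

\subsection{Existence}

Assume $(H)$. Let $Z$ be the image of $\{H\ge d\}$ under the time-one map of the flow of $\nabla H$. This map fixes the critical points and strictly increases $H$ at all other points. So $Z$ is compact, and $\ch$ is contractible in $Z$ by (a). By (c), each $y\in Z$ either has $H(y)>d$ or is a nondegenerate local minimum with $H(y)=d$.

The test spinors are the conformal images of $\kappa$. For $|b|<1$ put
\begin{equation}\label{Poisson}
k(b)=\int_{S^2}K\circ F_b\,d\sigma=\int_{S^2}K(x)\frac{(1-|b|^2)^2}{|x-b|^4}\,d\sigma(x),\qquad\Theta(b)=k(b)^{-3/2}\,T_{F_{-b}}\kappa .
\end{equation}
The map $\Theta$ is continuous into $X$. Since $Q(T_{F_{-b}}\kappa)=1$ and $|T_{F_{-b}}\kappa|^{4/3}\sigma=(F_b)_*\sigma$, we have
\begin{equation}\label{exact}
\Phi(\Theta(b))=k(b)^{-3},\qquad\beta(\Theta(b))=\frac1{k(b)}\int_{S^2}(K\circ F_b)\,F_b\,d\sigma .
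\end{equation}

\begin{Lem}\label{test}
As $r\nearrow1$, we have $\Phi(\Theta(ry))\to H(y)$ and $\beta(\Theta(ry))\to y$ uniformly in $y\in S^2$. For all $r$ close to $1$, we have $\Phi(\Theta(ry))>d$ for every $y\in Z$.
\end{Lem}

\begin{proof}
By \eqref{Fb} and dominated convergence, the two expressions in \eqref{exact} extend continuously to the closed ball, with boundary values $H(y)$ and $y$. This is the first claim.

If the second fails, there are points $b_n\to y\in Z$ with $|b_n|<1$ and $k(b_n)\ge d^{-1/3}$. Then $H(y)\le d$, so $y$ is a nondegenerate local minimum of $H$ and $K(y)=d^{-1/3}$. The kernel in \eqref{Poisson} has integral one, and hence
\[
\int_{S^2}\frac{K(y)-K(x)}{|x-b_n|^4}\,d\sigma(x)\le0 .
\]
On a small disc $B$ about $y$ the numerator is at least $c_0|x-y|^2$, with $c_0>0$. Outside $B$ the integrands are uniformly bounded. Fatou's lemma then gives $\int_B|x-y|^{-2}d\sigma<\infty$, which is false in dimension two.
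\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $\cn=\{x\in\R^3:\dist(x,\ch)<\eps\}$, with $\eps\in(0,1)$ so small that radial projection maps $\cn$ into $\ch_\delta$. By (a), $\ch$ is not contractible in $\cn$.

\medskip
\textbf{Step 1.} \emph{There is $\theta\in(0,\frac12\Hm)$ such that $\Phi(\phi)>\Hm-\theta$ implies $\beta(\phi)\in\cn$.}

Otherwise, by \eqref{upper}, there are $\phi_n$ with $\Phi(\phi_n)\to\Hm=\sup\Phi$ and $\dist(\beta(\phi_n),\ch)\ge\eps$. By Proposition \ref{abstract}$(1)$ and the uniform continuity of $\beta$, we may also assume $\Phi'(\phi_n)\to0$, at the cost of replacing $\eps$ by $\eps/2$ in this inequality. Apply Proposition \ref{alternative} with $c=\Hm$. Case (i) contradicts Corollary \ref{no zeros}. In case (ii) a subsequence of $\beta(\phi_n)$ tends to a point of $\ch$, which is also a contradiction.

\medskip
\textbf{Step 2.} \emph{The min-max level.}

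Let $\cc=\{ty:y\in\ch,\ 0\le t\le1\}$ be the cone over $\ch$. Since $\ch$ is contractible in $Z$, there is a continuous $h:\cc\to Z$ with $h(y)=y$ on $\ch$. Put $\omega_0(x)=\Theta(rh(x))$. By Lemma \ref{test} we can fix $r<1$ so that $\Phi\circ\omega_0>d$ on $\cc$ and
\[
\Phi(\omega_0(y))>\Hm-\theta,\qquad|\beta(\omega_0(y))-y|<\eps\qquad\text{for }y\in\ch .
\]
Let $\Gamma$ be the set of continuous maps $\omega:\cc\to X$ equal to $\omega_0$ on $\ch$, and let $c=\sup_{\omega\in\Gamma}\min_\cc\Phi\circ\omega$. We claim that
\begin{equation}\label{level}
d<c\le\Hm-\theta<\min_\ch\Phi\circ\omega_0 .
\end{equation}
Only the middle inequality needs proof. If $\Phi\circ\omega>\Hm-\theta$ for some $\omega\in\Gamma$, then $\beta\circ\omega$ maps $\cc$ into $\cn$ by Step 1. Its restriction to $\ch$ is homotopic in $\cn$ to the inclusion, along straight segments. So $\ch$ would be contractible in $\cn$, which it is not.

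\medskip
\textbf{Step 3.} \emph{There are $\phi_n\in X$ with $\Phi(\phi_n)\to c$, $\Phi'(\phi_n)\to0$ and}
\begin{equation}\label{almost KW}
\int_{S^2}\nabla\log H(x)\cdot vx\;d\mu_{\phi_n}(x)\to0\qquad\text{for all }v\in\so .
\end{equation}

For a skew-symmetric matrix $v\in\so$, let $T_v$ denote $T_F$ for the rotation $F=e^{-v}$. On $\so\times X$ define
\[
\Psi(v,\phi)=\Phi(T_v\phi)=2Q(\phi)-\Big(\int_{S^2}K(e^vx)\,|\phi(x)|^{4/3}d\sigma(x)\Big)^3 .
\]
The last expression shows that $\Psi$ is $C^1$.

Consider the continuous maps $(v,\omega):\cc\to\so\times X$ equal to $(0,\omega_0)$ on $\ch$. For each of them, $x\mapsto T_{v(x)}\omega(x)$ belongs to $\Gamma$. Conversely, $(0,\omega)$ is such a map for each $\omega\in\Gamma$. So the sup-min of $\Psi$ over this class is again $c$, and it is approached by maps of the form $(0,\omega_n)$. By \eqref{level} and Proposition \ref{abstract}$(2)$ there are $(v_n,\phi_n)$ with
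\[
v_n\to0,\qquad\Psi(v_n,\phi_n)\to c,\qquad\Psi'(v_n,\phi_n)\to0 .
\]
The norms $\|\phi_n\|=\|T_{v_n}\phi_n\|$ are bounded by \eqref{upper}. As $v\to0$, the function $K(e^vx)$ and its $v$-derivative converge uniformly in $x$. Hence $\Psi(0,\phi_n)\to c$ and $\Psi'(0,\phi_n)\to0$ as well. The two partial derivatives at $(0,\phi)$ are $\Phi'(\phi)$ and
\[
v\longmapsto A(\phi)^3\int_{S^2}\nabla\log H(x)\cdot vx\;d\mu_\phi(x).
\]
Since $A(\phi_n)$ stays away from zero, the claim follows.

\medskip
\textbf{Step 4.} \emph{Conclusion.}

As $c>d>\frac12\Hm$, Proposition \ref{alternative} applies to this sequence. In case (ii), \eqref{almost KW} gives $\nabla H(a)\cdot va=0$ for all $v\in\so$, that is, $\nabla H(a)=0$. Then $c=H(a)$ is a critical value in $(d,\Hm)$, contrary to (b). So (i) holds, and we have a solution with
\[
\int_{S^2}H|\psi|^4d\vol=\frac{4\pi}{c}\in\Big(\frac{4\pi}{\Hm},\frac{4\pi}{d}\Big).
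\]
It has no zeros by Corollary \ref{no zeros}.
\end{proof}

\subsection{Application to spheres in $\R^3$}

Two geometric results are needed, and only here. First, a simply connected Riemannian surface carrying a spinor with $D\varphi=H\varphi$ and $|\varphi|\equiv1$ has an isometric immersion into $\R^3$ with mean curvature $H$ \cite[Theorem 13]{Friedrich}. Second, a closed immersed surface in $\R^3$ with Willmore energy $\int H^2d\vol<8\pi$ is embedded \cite[Theorem 6]{LY}.

\begin{proof}[Proof of Corollary \ref{main cor}]
Constants are realized by round spheres. If $H$ is smooth and satisfies $(H)$, take $\psi$ from Theorem \ref{main thm} and put $g=|\psi|^4g_{S^2}$. By \eqref{conformal}, $\varphi=\psi/|\psi|$ satisfies $D_g\varphi=H\varphi$. Also $\int H^2d\vol_g\le\Hm\int H|\psi|^4d\vol<8\pi$. The two results above give the embedding.

For the density, let a smooth $H_0>0$ attain its maximum $M$ at $p$. Let $0\le\eta\le1$ be a cut-off function equal to $1$ on $B_\eps(p)$, supported in $B_{2\eps}(p)$, with $|\nabla\eta|\le C/\eps$. Then $H_1=H_0+\eta(M-H_0)$ is $O(\eps)$-close to $H_0$ in $C^1$, is at most $M$, and equals $M$ on $B_\eps(p)$. Choose a smooth radial $\chi\ge0$ supported in $B_\eps(p)$ which has a nondegenerate local minimum $\chi(p)=1$, rises to $2$ on a circle, and then falls to $0$, with no other critical points in $\{\chi>0\}$. For $t>0$ and $d=M+t$, the function $H=H_1+t\chi$ satisfies $(H)$: the set $\ch$ is a circle, $\{H\ge d\}$ is a disc, and $p$ is the only critical point in this disc outside $\ch$. Let $t\to0$ and then $\eps\to0$.
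\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{alternative}}

By \eqref{upper} the sequence is bounded. Put $A_n=A(\phi_n)$. From $\Phi'(\phi_n)[\phi_n]=4(Q(\phi_n)-A_n^3)\to0$ and $\Phi(\phi_n)\to c$ we get $A_n^3\to c$.

\medskip
\textbf{Step 1.} \emph{Centering.}
By \eqref{Fb}, the map $b\mapsto\int F_b\,d\mu_{\phi_n}$ is continuous on the closed ball and is the identity on its boundary. By Brouwer's theorem it vanishes at an interior point, which we call $-b_n$. Set
\[
F_n=F_{b_n},\qquad K_n=K\circ F_n,\qquad\xi_n=A_n^{-3}\,T_{F_n}\phi_n,\qquad\psi_n=K_n|\xi_n|^{-2/3}\xi_n .
\]
The measures $m_n=K_n|\xi_n|^{4/3}\sigma=(\xi_n,\psi_n)\sigma$ satisfy
\begin{equation}\label{mn}
(F_n)_*m_n=A_n^{-3}\mu_{\phi_n},\qquad m_n(S^2)\to\frac1c<\frac2{\Hm},\qquad\int x\,dm_n=0 .
\end{equation}
The map $\psi\mapsto|F'|^{1/2}F^*\psi$ is an isometry of $L^4$. So \eqref{invariance} and \eqref{derivative} give
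\begin{equation}\label{PS}
G\xi_n-\psi_n=\tfrac14A_n^{-3}\,|F_n'|^{1/2}F_n^*\Phi'(\phi_n)\to0\quad\text{in }L^4 .
\end{equation}

Pass to a subsequence with $b_n\to b$ and $\xi_n\wto\xi$ in $X$, and put $\psi=G\xi$. By \eqref{PS}, $\psi_n\to\psi$ weakly in $L^4$ and strongly in $L^2$, and we may assume convergence almost everywhere. Then $\xi_n=(H\circ F_n)|\psi_n|^2\psi_n$ also converges almost everywhere, necessarily to $\xi$. Thus
\begin{equation}\label{limit}
D\psi=\xi=(H\circ F_b)|\psi|^2\psi .
\end{equation}
Put $m=(H\circ F_b)|\psi|^4\sigma=(\xi,\psi)\sigma=(K\circ F_b)|\xi|^{4/3}\sigma$.

\medskip
\textbf{Step 2.} \emph{$m_n\to m$ in total variation.}
Let $\zeta_n=\xi_n-\xi$ and $\nu_n=K_n|\zeta_n|^{4/3}\sigma$. We may assume $\nu_n\wto\nu$. The sequence $\xi_n$ is bounded in $L^{4/3}$ and converges almost everywhere, so the Brezis--Lieb lemma \cite{BL} gives $|\xi_n|^{4/3}-|\zeta_n|^{4/3}\to|\xi|^{4/3}$ in $L^1$. Hence $m_n-\nu_n\to m$ in total variation, and it suffices to show that $\nu=0$.

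By \eqref{PS}, the measures $(\zeta_n,G\zeta_n)\sigma$ have the same weak limit as $(\xi_n-\xi,\psi_n-\psi)\sigma$. Expanding the product shows that this limit is $(m+\nu)-m-m+m=\nu$. For a smooth real function $\eta$, apply \eqref{Sobolev} to
\[
D(\eta G\zeta_n)=\eta\zeta_n+\nabla\eta\cdot G\zeta_n .
\]
Since $G\zeta_n\to0$ in $L^2$ and $K_n\ge\Hm^{-1/3}$, the limit is
\[
\int\eta^2d\nu\le\Hm^{1/2}\Big(\int|\eta|^{4/3}d\nu\Big)^{3/2}.
\]
Smooth functions are dense in $L^2(\nu)$, so we may take $\eta$ to be the indicator of a Borel set $B$. We find that $\nu(B)=0$ or $\nu(B)\ge1/\Hm$. In the same way, $m(S^2)=Q(\xi)\le\Hm^{1/2}m(S^2)^{3/2}$, so $m=0$ or $m(S^2)\ge1/\Hm$.

By \eqref{mn}, the mass of $m+\nu$ is less than $2/\Hm$. If $\nu\ne0$, it follows that $m=0$ and that the support of $\nu$ is a single point of $S^2$. This contradicts $\int x\,d(m+\nu)=0$. Hence $\nu=0$, and $m(S^2)=1/c$.

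\medskip
\textbf{Step 3.} \emph{The two cases.}
If $|b|<1$, then by \eqref{conformal} and \eqref{limit} the spinor $\tilde\psi=|F_{-b}'|^{1/2}F_{-b}^*\psi$ solves \eqref{Dirac}, and $\int H|\tilde\psi|^4d\vol=4\pi\,m(S^2)=4\pi/c$. This is (i).

If $|b|=1$, then $\psi$ is a nonzero solution of $D\psi=H(b)|\psi|^2\psi$, with
\[
W=\int_{S^2}H(b)^2|\psi|^4d\vol=\frac{4\pi H(b)}{c}<8\pi .
\]
Proposition \ref{nodal prop}$(2)$ gives $H(b)=c$. For every continuous function $\eta$, by \eqref{mn}, Step 2 and \eqref{Fb},
\[
\int\eta\,d\mu_{\phi_n}=A_n^3\int\eta\circ F_n\,dm_n\longrightarrow c\,\eta(b)\,m(S^2)=\eta(b).
\]
This is (ii), with $a=b$. \qed

\end{document}
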